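\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\setcitestyle{authoryear}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{dsfont}
\usepackage{booktabs}
\usepackage[font=small]{caption}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\one}{\mathds{1}}
\newcommand{\dx}{\,\mathrm{d}x}

\begin{document}

\title{Optimal Trading Prophets in Random Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the trading-prophet problem, an online algorithm buys and sells one item along a sequence of $n$ random prices, and its expected profit is compared with that of a prophet who sees the whole sequence. For independent, non-identical prices in random order, Correa et al.\ placed the optimal approximation ratio between $1/16$ and $1/3$.

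We show that it is $1/3$, and that a single threshold attains it. More precisely, for every $n\ge2$ the optimal ratio of single-threshold policies is exactly $n/(2n+2)$. We then show that general online algorithms achieve $1/2$, the optimal ratio for i.i.d.\ prices, if and only if $n\ge 6$. The algorithm that does so only needs to know the median of the mixture distribution.
\end{abstract}

\section{Introduction}

A dealer has room for one piano in her shop. Over the season she will meet $n$ people, each willing to buy or sell a piano at a price of their own. She knows the market well enough to write down $n$ price distributions, but the people come in random order, and she cannot tell which distribution a quote came from. How much does she lose by not knowing the future? Would she be better off if all quotes came from one distribution? And is it enough for her to post one price for the whole season?

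These questions come from the work of \citet{CCDHOS}, who introduced buy-and-sell prophet inequalities. In this paper we find the exact worst-case loss, and the exact cost of committing to a single price.

\subsection{The Trading Prophet Problem in Random Order}

Prices are drawn independently from known distributions $F_1,\dots,F_n$ and are shown one at a time in uniformly random order. A trader without the item may buy it at the current price, and a trader with the item may sell it. An online algorithm is an $\alpha$-approximation if its expected profit is at least $\alpha$ times the expected optimal profit in hindsight. We write $\rho_n$ for the best ratio that can be guaranteed on all instances with $n$ prices. We write $\tau_n$ for the best ratio that can be guaranteed by \emph{threshold policies}, which fix a number $T$ in advance, buy below it and sell above it.

For i.i.d.\ prices, \citet{CCDHOS} proved that the optimal ratio is $1/2$ for every $n\geq 2$, so $\rho_n\le1/2$. For random order they proved $\tau_n\ge 1/16$, $\tau_n\ge 1/2-O(1/n)$ and $\rho_2\le1/3$. The single-stock case of a theorem of \citet{RCV} gives $\rho_n\ge 1/2-2/n$. To our knowledge these are the best previous bounds.

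\subsection{Results}

Table~\ref{tab:results} compares our bounds with the earlier ones.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{rccccc}
\toprule
 & $n=2$ & $n=3$ & $n=4$ & $n=5$ & $n\ge6$\\
\midrule
previous guarantee & $\frac1{16}$ & $\frac1{16}$ & $\frac1{16}$ & $\frac1{10}$ & $\frac12-\frac2n$\\
threshold policies, $\tau_n$ & $\frac13$ & $\frac38$ & $\frac25$ & $\frac5{12}$ & $\frac{n}{2n+2}$\\
all online algorithms, $\rho_n$ & $\frac13$ & $[\frac7{16},\frac{11}{24}]$ & $[\frac7{15},\frac{137}{276}]$ & $[\frac{23}{48},\frac12)$ & $\frac12$\\
\bottomrule
\end{tabular}
\caption{Approximation ratios in random order. Single numbers in the last two rows are exact values.}
\label{tab:results}
\end{table}

\paragraph{Results for Threshold Policies.} Our first result closes the gap between $1/16$ and $1/3$.

\medskip
\noindent{\bf Main Result 1.} For every $n\ge2$ we have $\tau_n=n/(2n+2)$. In particular, every instance admits a threshold policy that is a $1/3$-approximation, and no online algorithm guarantees more on all instances.
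\medskip

The proof is in Section~\ref{sec:threshold}. Shift the prices so that their average mean is zero, and let $B=\frac12\sum_i\E|X_i|$. In suitable units the prophet earns $2B$, less an overlap term $\Lambda$ (scaled by $2/(n-1)$) that counts pairs of prices on the same side of zero. The best threshold earns $B-d$ for some deficit $d$. A deficit requires the distributions to have different means, and a deficit at \emph{every} threshold also constrains their tails. A Hardy-type integral inequality turns these constraints into the bound $B+\Lambda\ge(n+1)d$, which gives the result.

\paragraph{Results for Adaptive Algorithms.} Threshold policies stay below $1/2$ for every $n$. An algorithm that also looks at past prices reaches $1/2$ after finitely many periods, and we determine how many.

\medskip
\noindent{\bf Main Result 2.} We have $\rho_n=1/2$ if and only if $n\ge6$. For these $n$, the ratio $1/2$ is achieved by an algorithm that knows only the median of the mixture distribution.
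\medskip

The algorithm is in Section~\ref{sec:adaptive}. From the second period on, holding the item exactly when the price has just fallen earns half of the prophet's profit for that period. The difficulty is the first period, where there is no earlier price to compare with. There we use the median. This may correlate our decision with future prices in a harmful way, and we cancel the correlation exactly by tilting the decisions of periods $3$, $4$ and $5$ in the other direction. With fewer periods no algorithm reaches $1/2$. The obstruction is that $1+\frac12+\dots+\frac1{n-1}>\frac{n-1}2$ for $2\le n\le5$.

We do not determine the three numbers $\rho_3,\rho_4,\rho_5$. For them we prove the bounds in Table~\ref{tab:results}.

\subsection{Extensions and Applications}

\citet{CCDHOS} reduce a budgeted version and a multi-armed version of the problem to the basic one. Our guarantees pass through these reductions, as we record in Section~\ref{sec:general}.

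\subsection{Further Related Work}

Prophet inequalities originate with \citet{KS77}, and the use of a single threshold with \citet{SC84}. An early relative of the trading problem is due to \citet{KS87}, whose gambler and prophet bet on the increments of a nonnegative sequence. They obtain an optimal constant of $3$. \citet{ABLV} prove a tight factor of $3$ for trading in adversarial order when both players start with the item. In that model the trader knows the distribution of the next price. In ours she starts with nothing and does not observe the order. Models with separate buying and selling opportunities are studied by \citet{AGWZ} and \citet{CHWY}.

We use several ideas from earlier work. The reduction of threshold policies to two periods is from \citet{CCDHOS}, and our hard instances build on the rare extreme prices in their example for $n=2$. Comparing the current price with the previous one is a variant of their sample-based algorithm for unknown i.i.d.\ prices. Accounting for profit one period at a time and centering the prices follows \citet{RCV}. The identity behind Lemma~\ref{lem:hardy} is the one in the classical proof of Hardy's inequality \citep{HLP}.

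\section{Model}\label{sec:model}

Let $n\ge2$, and let $X_i\sim F_i$ for $1\le i\le n$ be independent, with finite means $\mu_i$. Let $\sigma$ be an independent uniformly random permutation. In period $t$ the algorithm sees $P_t=X_{\sigma(t)}$, but not $\sigma(t)$, and decides whether to hold the item until period $t+1$. It starts without the item and must end without it, which is no restriction when prices are nonnegative. Adding a constant to all prices then changes no profit. We therefore allow negative prices. Our hard instances have finite support and can be shifted to be positive.

We denote the profit of an algorithm by $\ALG$ and the optimal profit in hindsight by $\OPT$. The threshold policy $\ALG_T$ holds the item after period $t<n$ if and only if $P_t<T$. Thus $\rho_n$ is the infimum, over instances with $\E(\OPT)>0$, of $\sup_{\ALG}\E(\ALG)/\E(\OPT)$, and $\tau_n$ is the same with the supremum restricted to threshold policies.

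Algorithms break ties by attaching an independent uniform label to each price and comparing lexicographically. A threshold may carry a label too, so it can be placed at any quantile of the mixture distribution $\frac1n\sum_iF_i$. The expected profit is continuous in this quantile, so a best threshold exists. The \emph{median} is the threshold that $P_1$ exceeds with probability exactly $1/2$.

The sequence $P_1,\dots,P_n$ is exchangeable. We put $D=\E|P_1-P_2|$. We describe an algorithm by its \emph{signals} $s_1,\dots,s_{n-1}\in[-1,1]$, where $(1-s_t)/2$ is the probability that it holds the item after period $t$, given the first $t$ labelled prices.

\begin{observation}\label{obs:profit}
We have
\[
\E(\OPT)=\frac{n-1}2\,D\qquad\text{and}\qquad \E(\ALG)=\frac12\sum_{t=1}^{n-1}\E\big(s_t(P_t-P_{t+1})\big).
\]
\end{observation}
\begin{proof}
The profit is the sum of $P_{t+1}-P_t$ over the periods $t$ after which the item is held, and any set of periods in $\{1,\dots,n-1\}$ is feasible. The prophet picks the positive terms. Both formulas now follow from exchangeability, which in particular gives $\E(P_{t+1}-P_t)=0$.
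\end{proof}

\section{Threshold Policies}\label{sec:threshold}

\begin{theorem}\label{thm:threshold}
For every instance with $n\ge2$ prices there is a threshold $T$ such that
\[
\E(\ALG_T)\ge\frac{n}{2n+2}\cdot\E(\OPT).
\]
\end{theorem}

\begin{proposition}\label{prop:threshold}
For every $n\ge2$ and $\varepsilon>0$ there is an instance on which $\E(\ALG)\le(\frac n{2n+2}+\varepsilon)\cdot\E(\OPT)$ for every algorithm whose signal $s_t$ depends only on $t$ and the current price. This includes all threshold policies and, for $n=2$, all online algorithms.
\end{proposition}

We prove the theorem in this section and the proposition in Appendix~\ref{app:threshold}.

\subsection{Reduction to Two Periods}

Shift the prices so that $\sum_i\mu_i=0$. Let $\nu_i=-\mu_i/(n-1)$, which is the average mean of the prices other than $X_i$. Since $\sum_i(\mu_i-\nu_i)=0$, we may define
\[
g(T)=\sum_i\E\big((\nu_i-X_i)\one_{X_i<T}\big)=\sum_i\E\big((X_i-\nu_i)\one_{X_i\ge T}\big),
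\qquad w=\frac1{n-1}\sum_{i<j}\E|X_i-X_j|.
\]
By independence and Observation~\ref{obs:profit},
\[
\E(\ALG_T)=(n-1)\,\E\big((P_2-P_1)\one_{P_1<T}\big)=\frac{n-1}n\,g(T),\qquad \E(\OPT)=\frac{n-1}n\,w.
\]
So it suffices to show that $g^*:=\sup_{T\in\R}g(T)$ is at least $\frac n{2n+2}w$.

For $x\ge0$ let $q_i(x)=\PP(X_i\ge x)$ and $r_i(x)=\PP(X_i<-x)$. Put
\[
B=\sum_i\E(X_i^+)=\sum_i\E(X_i^-),\qquad \Lambda=\sum_{i<j}\int_0^\infty(q_iq_j+r_ir_j)\dx,\qquad d=B-g^*.
\]
The identity $|x-y|=|x|+|y|-2\min(x^+,y^+)-2\min(x^-,y^-)$ gives
\begin{equation}\label{eq:w}
w=2B-\frac{2\Lambda}{n-1}.
\end{equation}
If $d\le0$, then $g^*\ge w/2$ and we are done. So assume $d>0$. From $g(0)\le g^*$ we get
\begin{equation}\label{eq:zero}
d\le\sum_i\nu_iq_i(0),
\end{equation}
so some $\nu_i$ is positive. Let $I=\{i:\nu_i>0\}$, let $J$ be its complement, and let $\omega_i=|\nu_i|$. We scale the prices so that
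\[
\sum_{i\in I}\omega_i=\sum_{i\in J}\omega_i=1.
\]
Then $0<d\le1$ by \eqref{eq:zero}.

\subsection{Proof of Theorem~\ref{thm:threshold} for Two Prices}

For $n=2$ we may assume $\mu_1=\nu_2=-1$ and $\mu_2=\nu_1=1$. Let $T$ be equal to $-1$, equal to $1$, or uniform on $[-1,1]$, each with probability $1/3$. The function $\varphi(x)=2\PP(T\le x)-1$ equals $-1$, $x/3$ and $1$ on the ranges $x<-1$, $-1\le x<1$ and $x\ge1$, respectively. Averaging the two expressions for $g$ gives
\[
2\,\E(g(T))=\E\big((X_1-1)\varphi(X_1)\big)+\E\big((X_2+1)\varphi(X_2)\big).
\]
For all real $x$,
\[
(x-1)\varphi(x)\ge\tfrac23|x|-\tfrac13(x+1)\qquad\text{and}\qquad(x+1)\varphi(x)\ge\tfrac23|x|+\tfrac13(x-1).
\]
Indeed, on the three ranges the left side minus the right side is $\frac43$, $\frac13(1-|x|)^2$, $\frac23(x-1)$ in the first inequality, and $-\frac23(x+1)$, $\frac13(1-|x|)^2$, $\frac43$ in the second. As $\E(X_1+1)=\E(X_2-1)=0$, we conclude that $2g^*\ge\frac23(\E|X_1|+\E|X_2|)\ge\frac23w$. \qed

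\subsection{Proof of Theorem~\ref{thm:threshold} for Three or More Prices}

We apply the following inequality once on each side of zero. Throughout, $f(u)=2u-u^2$.

\begin{lemma}\label{lem:hardy}
Let $S:[0,1]\to[0,\infty)$ be nonincreasing, and let $u:[0,1]\to[0,1]$ be measurable with $u\le S$. Put $A(x)=\int_0^xS$ and $m(x)=A(x)-xS(x)$. If $d\in(0,1]$ and $m+u\ge d$ on $[0,1]$, then
\[
\int_0^1\big(S^2+f(u)\big)\dx\ge3d-1.
\]
\end{lemma}
\begin{proof}
Let $e=1-d$. Since $A(1)=m(1)+S(1)\ge d$, there is $z\in(0,1]$ with $A(z)=d$. On $(0,z]$ we have $0\le m\le d$ and $0\le1-u\le e+m$. Hence, almost everywhere on this interval,
\[
S^2=\Big(\frac{A^2}x\Big)'+\frac{m^2}{x^2}\qquad\text{and}\qquad f(u)=1-(1-u)^2\ge1-(e+m)^2.
\]
The function $A^2/x$ is Lipschitz and tends to $0$ at $0$. Dropping the nonnegative integrand on $(z,1]$, we obtain
\[
\int_0^1\big(S^2+f(u)\big)\dx\ge\frac{d^2}z+z-\int_0^z\Big((e+m)^2-\frac{m^2}{x^2}\Big)\dx.
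\]
For $x\le d$ the last integrand is at most $e$, because convexity gives $(e+m)^2\le e+m^2/d$ and we have $x^2\le d$. For $d<x\le z$ it is at most $e^2+2em\le2e$. Let $y=(z-d)^+$. Then $d^2/z+z=2d+(z-d)^2/z\ge2d+y^2$, so the right-hand side is at least
\[
2d+y^2-ed-2ey\ \ge\ 2d-ed-e^2\ =\ 3d-1.\qedhere
\]
\end{proof}

Let $n\ge3$. We will show that
\begin{equation}\label{eq:goal}
B+\Lambda\ge(n+1)d.
\end{equation}
This suffices, since together with \eqref{eq:w} it gives $g^*=B-d\ge\frac{nB-\Lambda}{n+1}\ge\frac n{2n+2}w$.

\paragraph{The two sides.} Let $S=\sum_iq_i$ and $u=\sum_{i\in I}\omega_iq_i$, and define $m$ as in Lemma~\ref{lem:hardy}. Then $m(x)=\sum_i\E(X_i\one_{0\le X_i<x})$, so for $x\ge0$,
\[
B-d\ge g(x)=B-m(x)-\sum_i\nu_iq_i(x)\ge B-m(x)-u(x).
\]
Also $u\le\min(1,S)$, so the lemma applies. Using $g(-x)$ in place of $g(x)$, it applies in the same way to $\tilde S=\sum_ir_i$ and $\tilde u=\sum_{i\in J}\omega_ir_i$.

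Write $(a_i,b_i)=(q_i,r_i)$ for $i\in I$ and $(a_i,b_i)=(r_i,q_i)$ for $i\in J$. We add the two conclusions of the lemma and expand $S^2$ and $\tilde S^2$. On $[0,1]$ the function $f$ is concave with $f(0)=0$, hence subadditive. Therefore
\begin{equation}\label{eq:sum}
6d-2\le2\Lambda+\sum_iC_i,\qquad\text{where}\quad C_i=\int_0^1\big(a_i^2+f(\omega_ia_i)+b_i^2\big)\dx.
\end{equation}

\paragraph{The contribution of one price.} Let $\gamma_i=\int_0^\infty a_i\dx$ and $p_i=b_i(0)$. Then $b_i\le p_i$ and $a_i\le1-p_i$. From $\mu_i=-(n-1)\nu_i$ we get $\int_0^\infty b_i\dx=\gamma_i+(n-1)\omega_i$. We claim that
\begin{equation}\label{eq:Ci}
C_i\le2\gamma_i+(n-1)\omega_ip_i.
\end{equation}
If $\omega_i\ge1/2$, then $a_i^2+f(\omega_ia_i)\le a_i^2+f(a_i)=2a_i$. Moreover $\int_0^1b_i^2\dx\le p_i\le(n-1)\omega_ip_i$, because $n\ge3$. If $\omega_i<1/2$, then $f(\omega_ia_i)\le a_i$, and so
\[
C_i\le(1-p_i)\gamma_i+\gamma_i+p_i\big(\gamma_i+(n-1)\omega_i\big).
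\]
Both cases give \eqref{eq:Ci}.

\paragraph{Adding up.} In the present notation \eqref{eq:zero} says $\sum_i\omega_ip_i\le1-d$. Summing $\int_0^\infty(a_i+b_i)\dx=\E|X_i|$ over $i$ gives $\sum_i\gamma_i=B-(n-1)$. Thus \eqref{eq:sum} and \eqref{eq:Ci} yield
\[
6d-2\le2\Lambda+2B-2(n-1)+(n-1)(1-d).
\]
Equivalently, $B+\Lambda\ge(n+1)d+\frac{n-3}2(1-d)$. This proves \eqref{eq:goal} and the theorem. \qed

\section{Adaptive Algorithms}\label{sec:adaptive}

\begin{theorem}\label{thm:adaptive}
For $n\ge6$ there is an online algorithm, which knows only $n$ and the median of the mixture distribution, such that $\E(\ALG)\ge\frac12\E(\OPT)$ on every instance.
\end{theorem}

For every $n\ge2$ and $\varepsilon>0$, \citet[Proposition~1]{CCDHOS} give an i.i.d.\ instance on which no online algorithm exceeds the ratio $\frac12+\varepsilon$. So Theorem~\ref{thm:adaptive} gives $\rho_n=1/2$ for $n\ge6$. The next proposition shows that this range of $n$ cannot be extended.

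\begin{proposition}\label{prop:hard}
For $2\le n\le5$ we have $\rho_n<1/2$. Moreover, $\rho_3\le11/24$ and $\rho_4\le137/276$.
\end{proposition}

\begin{proposition}\label{prop:small}
For every $n\ge2$ we have $\rho_n\ge\frac12-\frac1{2(n^2-1)}$.
\end{proposition}

Proposition~\ref{prop:hard} is proved in Appendix~\ref{app:hard}. The two positive results share the following rule.

\subsection{Comparing with the Previous Price}

\begin{lemma}\label{lem:compare}
Let $2\le t\le n-1$. Let $s_t=1$ if $P_t$ exceeds $P_{t-1}$, and $s_t=-1$ otherwise. Then $\E(s_t(P_t-P_{t+1}))=D/2$.
\end{lemma}
\begin{proof}
Swapping the labelled prices of periods $t-1$ and $t$ preserves the joint distribution and negates $s_t$. Hence $\E(s_tP_{t+1})=0$ and $\E(s_tP_t)=\frac12\E(s_t(P_t-P_{t-1}))=D/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Use the threshold of Theorem~\ref{thm:threshold} in period $1$, and the rule of Lemma~\ref{lem:compare} afterwards. The prophet earns $D/2$ per period. A threshold policy earns the same amount in each period, so we earn at least $\frac n{2n+2}\cdot\frac D2$ in the first period. We earn $\frac12\cdot\frac D2$ in each of the other $n-2$. The ratio is at least $\frac1{n-1}(\frac n{2n+2}+\frac{n-2}2)=\frac12-\frac1{2(n^2-1)}$.
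\end{proof}

\subsection{The Algorithm}

Let $n\ge6$ and let $T$ be the median. Let $K_t$ be the number of prices above $T$ among the first $t$. Let $R_t$ be the rank of $P_t$ among the first $t$ prices, with rank $1$ for the largest. Put
\[
(\lambda_2,\lambda_3,\lambda_4,\lambda_5)=\Big(0,\frac3{10},\frac12,\frac15\Big),\qquad c_t=\frac{t-\lambda_t(2K_t-t)}2\in[0,t]\quad(2\le t\le5).
\]
The algorithm acts as follows.
\begin{itemize}
\item In period $1$ it buys if and only if $P_1$ is below $T$.
\item In period $t\in\{2,3,4,5\}$ it sells, or declines to buy, if $P_t$ is among the $c_t$ largest prices so far, and otherwise it buys or keeps the item. A fractional $c_t$ is handled by randomizing. Formally,
\[
s_t=2\min\{1,(c_t-R_t+1)^+\}-1.
\]
\item In periods $6\le t\le n-1$ it follows Lemma~\ref{lem:compare}, and in period $n$ it sells.
\end{itemize}
Reflecting all prices, labels and $T$ replaces $K_t$, $c_t$, $R_t$ by $t-K_t$, $t-c_t$, $t+1-R_t$. Thus it negates $s_1,\dots,s_5$.

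The weights $\lambda_t$ sum to one, and this removes all dependence on future prices.

\begin{lemma}\label{lem:cancel}
We have $\sum_{t=1}^5\E(s_t)=0$ and $\sum_{t=1}^5\E(s_tP_{t+1})=0$.
\end{lemma}
\begin{proof}
Condition on $P_6$ and on the unordered set of the first five labelled prices. Their order is still uniformly random. So $(2K_t-t)/t$ has conditional mean $\kappa=(2K_5-5)/5$ for every $t\le5$. In particular $s_1=2K_1-1$ has conditional mean $\kappa$.

For $2\le t\le5$, condition further on the unordered set of the first $t$ prices. Then $R_t$ is uniform and $c_t$ is fixed, so $s_t$ has mean $(2c_t-t)/t=-\lambda_t(2K_t-t)/t$. Under the original conditioning, $\sum_{t=1}^5s_t$ therefore has mean $\kappa(1-\sum_t\lambda_t)=0$. Finally, $\E(s_tP_{t+1})=\E(s_tP_6)$ for $t\le5$ by exchangeability.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:adaptive}}

Fix a real number $x>T$. Call a price \emph{high} if it exceeds $x$, \emph{low} if it is below the median, and \emph{middle} otherwise. For a word $W$ in the letters $\mathsf H,\mathsf M,\mathsf L$, let $[W]$ be the probability that the first prices have the types listed in $W$. The next lemma is the only place where this proof uses more than exchangeability.

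\begin{lemma}\label{lem:three}
If $n\ge6$, then $[\mathsf{HHL}]\ge[\mathsf{HHH}]+\frac13[\mathsf{HHM}]$.
\end{lemma}
\begin{proof}
Let $h_i$ and $l_i$ be the probabilities that $X_i$ is high and low. Then $\sum_il_i=n/2$ and $l_i\le1-h_i$, so
\[
(n-2)[\mathsf{HHL}]=\frac1{n(n-1)}\sum_{i\ne j}h_ih_j\Big(\frac n2-l_i-l_j\Big)\ge\Big(\frac n2-2\Big)[\mathsf{HH}]+\frac2{n(n-1)}\sum_{i\ne j}h_i^2h_j.
\]
Averaging $\frac12(h_i^2+h_k^2)h_j\ge h_ih_jh_k$ over distinct $i,j,k$ shows that the last term is at least $2[\mathsf{HHH}]$. Substituting $[\mathsf{HH}]=[\mathsf{HHH}]+[\mathsf{HHM}]+[\mathsf{HHL}]$ gives $[\mathsf{HHL}]\ge[\mathsf{HHH}]+(1-\frac4n)[\mathsf{HHM}]$.
\end{proof}

\begin{lemma}\label{lem:level}
For every $x>T$ we have $\sum_{t=1}^5\E(s_t\one_{P_t>x})\ge5\,\PP(P_1>x\ge P_2)$.
\end{lemma}
\begin{proof}
Let $N_t$ be the number of high prices among the first $t$. We have $\E(s_1\one_{P_1>x})=[\mathsf H]$. For $2\le t\le5$, the high prices occupy the first $N_t$ ranks. Averaging over $R_t$ gives
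\[
\E(s_t\one_{P_t>x})=\E\Big(\frac{2\min(N_t,c_t)-N_t}t\Big)=[\mathsf H]-\E(\ell_t),\qquad
\ell_t:=\frac{\big(2N_t-t+\lambda_t(2K_t-t)\big)^+}t.
\]
Since $\PP(P_1>x\ge P_2)=[\mathsf H]-[\mathsf{HH}]$, we must show that $\sum_{t=2}^5\E(\ell_t)\le5[\mathsf{HH}]$.

Suppose the first five prices include $N$ high, $j$ middle and $L=5-N-j$ low ones. Define
\[
\Psi=\frac12\binom N2-\sum_{t=2}^5\E(\ell_t\mid N,j),\qquad\Phi=\binom N2\Big(L-(N-2)-\frac j3\Big).
\]
Counting pairs, and pairs together with a third position, we get
\[
\E(\Psi)=5[\mathsf{HH}]-\sum_{t=2}^5\E(\ell_t),\qquad\E(\Phi)=30\Big([\mathsf{HHL}]-[\mathsf{HHH}]-\frac13[\mathsf{HHM}]\Big).
\]
Lemma~\ref{lem:three} gives $\E(\Phi)\ge0$. It therefore suffices to check that $\Psi\ge0.09\,\Phi$ for all $N$ and $j$.

Since $\lambda_t\le1-2/t$, we have $\ell_t=0$ whenever $N_t\le1$. In particular $\Psi=\Phi=0$ when $N\le1$. For $N\ge2$, the following table lists the exact values of $\E(\ell_t\mid N,j)$, $\Psi$ and $0.09\,\Phi$.
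\begin{center}
\begin{tabular}{c|cccc|cc}
\toprule
$N$ & $t=2$ & $t=3$ & $t=4$ & $t=5$ & $\Psi$ & $0.09\,\Phi$\\
\midrule
$2$ & $0.1$ & $0.13+0.02j$ & $0.1j$ & $0$ & $0.27-0.12j$ & $0.27-0.12j$\\
$3$ & $0.3$ & $0.39+0.06j$ & $0.3+0.2j$ & $0.24+0.08j$ & $0.27-0.34j$ & $0.27-0.36j$\\
$4$ & $0.6$ & $0.78+0.12j$ & $0.9+0.2j$ & $0.72+0.08j$ & $-0.4j$ & $-0.54-0.72j$\\
$5$ & $1$ & $1.3$ & $1.5$ & $1.2$ & $0$ & $-2.7$\\
\bottomrule
\end{tabular}
\end{center}
The entries are obtained as follows. For $t=2$, $\ell_2$ is the indicator that both prices are high, with conditional mean $\binom N2/10$. For $t\ge3$ and $N+t\ge7$, we always have $K_t\ge N_t\ge t/2$. The positive part is then inactive, and the entry is $\frac15\big(2N-5+\lambda_t(2N+2j-5)\big)$. Four entries remain.
\begin{itemize}
\item $N=2$, $t=3$. We have $N_3=2$ with probability $\frac3{10}$, and the other price is then middle with probability $j/3$. The entry is $\frac3{10}\cdot\frac13\big(1+0.3(1+\frac{2j}3)\big)$.
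\item $N=2$, $t=4$. We have $N_4=2$ with probability $\frac35$, and $2K_4-4\ge0$ then has mean $4j/3$. The entry is $\frac35\cdot\frac14\cdot\frac12\cdot\frac{4j}3$.
\item $N=2$, $t=5$. Here $-1+\frac15(2K_5-5)\le0$, so the entry is $0$.
\item $N=3$, $t=3$. With probability $\frac1{10}$ we have $N_3=3$ and $\ell_3=1.3$. With probability $\frac35$ we have $N_3=2$, and the other price is then middle with probability $j/2$. The entry is $0.13+\frac35\cdot\frac13\big(1+0.3(1+j)\big)$.
\end{itemize}
In every row $\Psi\ge0.09\,\Phi$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
By Lemma~\ref{lem:cancel},
\begin{align*}
\sum_{t=1}^5\E\big(s_t(P_t-P_{t+1})\big)&=\sum_{t=1}^5\E\big(s_t(P_t-T)\big)\\
&=\int_T^\infty\sum_{t=1}^5\E(s_t\one_{P_t>x})\dx+\int_{-\infty}^T\sum_{t=1}^5\E(-s_t\one_{P_t<x})\dx.
\end{align*}
Apply Lemma~\ref{lem:level} to the first integral. Apply it to the reflected instance to bound the second. The sum is at least
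\[
5\int_{-\infty}^\infty\PP(P_1>x\ge P_2)\dx=\frac{5D}2.
\]
Each period $6\le t\le n-1$ adds $D/2$ by Lemma~\ref{lem:compare}. Observation~\ref{obs:profit} now gives $\E(\ALG)\ge\frac{n-1}4D=\frac12\E(\OPT)$.
\end{proof}

\section{Generalizations}\label{sec:general}

We consider two variants from \citet[Section~5]{CCDHOS}. In the \emph{budgeted version}, prices are positive, the trader starts with one unit of money, and she may trade fractions of the item and reinvest her gains. Her growth rate is the expected logarithm of her final wealth, and we assume that the logarithms of the prices have finite means. In the \emph{$k$-armed version}, there are $k$ independent price streams. The trader holds at most one item in total, and may switch items within a period.

\begin{corollary}
In random order, an online algorithm can achieve $1/3$ of the prophet's growth rate in the budgeted version, and $1/(3k)$ of the prophet's expected profit in the $k$-armed version. For $n\ge6$ these factors improve to $1/2$ and $1/(2k)$.
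\end{corollary}
\begin{proof}
In the budgeted version the prophet's log-wealth is $\sum_t(\log P_{t+1}-\log P_t)^+$. Run the algorithm of Theorem~\ref{thm:threshold} or~\ref{thm:adaptive} on the prices $\log P_t$, and invest everything whenever it holds the item. The resulting log-wealth equals its profit. In the $k$-armed version the prophet earns at most the sum of the $k$ single-stream optima, so it suffices to trade on one uniformly random stream.
\end{proof}

\appendix

\section{Omitted Proofs}

\subsection{Proof of Proposition~\ref{prop:threshold}}\label{app:threshold}

For small $\eta>0$, let $X_2=\dots=X_{n-1}=0$ and
\[
X_1=\begin{cases}-1&\text{w.p. }1-\eta,\\-1+n/\eta&\text{w.p. }\eta,\end{cases}\qquad
X_n=\begin{cases}1&\text{w.p. }1-\eta,\\1-n/\eta&\text{w.p. }\eta.\end{cases}
\]
In the notation of Section~\ref{sec:threshold}, $\nu_1=-1$, $\nu_n=1$, and all other $\nu_i$ are zero. Suppose the algorithm holds the item after period $t$ with probability $\psi_t(P_t)$. Its expected profit from that period is
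\[
\frac1n\sum_i\E\big((\nu_i-X_i)\psi_t(X_i)\big)\le\frac1n\sum_i\E\big((\nu_i-X_i)^+\big)=1.
\]
So $\E(\ALG)\le n-1$. As $\eta\to0$, both $\E|X_1|$ and $\E|X_n|$ tend to $n+1$, and $\E|X_1-X_n|$ tends to $2(n+1)$. Hence
\[
\E(\OPT)=\frac1n\sum_{i<j}\E|X_i-X_j|\longrightarrow\frac{2(n-1)(n+1)}n.\tag*{\qed}
\]

\subsection{Proof of Proposition~\ref{prop:hard}}\label{app:hard}

We first show that rare extreme prices can set the means of an instance to arbitrary values. In the limit, the algorithm collects at most half of what these prices add to the prophet's profit.

\begin{lemma}\label{lem:outlier}
Let $Y_1,\dots,Y_n$ be independent and finitely supported, and let $\mu_1,\dots,\mu_n$ be any real numbers. Put $Q_t=Y_{\sigma(t)}$, and suppose that $D_Y=\E|Q_1-Q_2|$ is positive. Define
\[
a=\frac1n\sum_i|\mu_i-\E(Y_i)|,\qquad e_t=\E\Big|\E(\mu_{\sigma(n)}\mid Q_1,\dots,Q_t)-Q_t\Big|.
\]
Then
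\[
\rho_n\le\frac12\cdot\frac{\sum_{t=1}^{n-1}e_t+(n-1)a}{(n-1)D_Y/2+(n-1)a}.
\]
\end{lemma}
\begin{proof}
Independently for each $i$, let $X_i=Y_i$ with probability $1-\eta$. Otherwise let $X_i$ be the \emph{outlier} $\E(Y_i)+(\mu_i-\E(Y_i))/\eta$. Then $\E(X_i)=\mu_i$. As $\eta\to0$ we have $D\ge D_Y+2a-O(\eta)$, by considering the events that neither, or exactly one, of $P_1,P_2$ is an outlier.

Given $\sigma(1),\dots,\sigma(t)$ and the first $t$ prices, $P_{t+1}$ and $\mu_{\sigma(n)}$ have the same mean. So every algorithm satisfies
\[
\E\big(s_t(P_t-P_{t+1})\big)=\E\big(s_t(P_t-\mu_{\sigma(n)})\big).
\]
The event that there is no outlier in the first $t$ periods is independent of $\sigma$ and the $Y_i$. On it, $s_t$ is a function of $Q_1,\dots,Q_t$ and independent labels, so this event contributes at most $e_t$. The event that $P_t$ is an outlier contributes at most $a+O(\eta)$, and the remaining event contributes $O(\eta)$. These bounds do not depend on the algorithm. Apply Observation~\ref{obs:profit} and let $\eta\to0$.
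\end{proof}

\paragraph{The strict inequality.} Let $2\le n\le5$. By Lemma~\ref{lem:outlier}, it suffices to find $Y_i$ and $\mu_i$ with $D_Y>0$ and $\sum_te_t<(n-1)D_Y/2$.

We have $2\sum_{t=1}^{n-1}\frac1t-(n-1)\ge\frac16$ in this range of $n$. The numbers $p_t=K^{-t}\sum_{l=1}^K(l-1)^{t-1}$, with $p_1=1$, tend to $1/t$ as $K\to\infty$. So we can fix an integer $K$ with
\begin{equation}\label{eq:records}
2\sum_{t=1}^{n-1}p_t\ge n-1+\frac1{10}.
\end{equation}
Let $\delta_0=10^{-3}$, and for $1\le l\le K$ let $\delta_l=\delta_{l-1}^5$ and $x_l=\delta_{l-1}^{-9}$. Let $F$ put mass $\delta_l$ on each $x_l$ and the remaining mass on $0$. Let $G$ be uniform on $\{x_1,\dots,x_K\}$. For a small $\theta\in(0,\frac1{10}]$, draw $Y_i$ from $G$ with probability $i\theta$ and from $F$ otherwise. Clearly $D_Y>0$.

The minimum of two independent draws from $F$ has expectation at most $\sum_lx_l(2\delta_l)^2=4\sum_l\delta_{l-1}\le8\delta_0$. By continuity we can fix $\theta$ so small that $\E\min(Q_1,Q_2)\le\frac1{50}$. Then
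\begin{equation}\label{eq:DY}
\frac{D_Y}2=\E(Q_1)-\E\min(Q_1,Q_2)\ge\E(Q_1)-\frac1{50}.
\end{equation}

Next we choose the means. The linear forms $L_i=(1-i\theta)\xi+i\theta\zeta$ in two indeterminates are pairwise non-proportional. Evaluating at a nontrivial zero of each $L_i$ shows that the $n$ products $\prod_{j\ne i}L_j$ are linearly independent. They are therefore a basis of the homogeneous polynomials of degree $n-1$, and there are reals $\mu_i$ with
\[
\frac1n\sum_i\mu_i\prod_{j\ne i}L_j=\zeta^{n-1}.
\]
Let $Z$ be the number of $Q_1,\dots,Q_{n-1}$ that were drawn from $G$. Comparing coefficients gives $\E(\mu_{\sigma(n)}\one_{Z=r})=\one_{r=n-1}$ for $0\le r\le n-1$. Given $Z$ and $\sigma(n)$, the distribution of $(Q_1,\dots,Q_{n-1})$ depends only on $Z$. Hence, for every $t\le n-1$ and $y\in\R^t$,
\[
\E\big(\mu_{\sigma(n)}\one_{(Q_1,\dots,Q_t)=y}\big)=G^{\otimes t}(y).
\]
Writing $\pi(y)=\PP((Q_1,\dots,Q_t)=y)$, we obtain
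\[
e_t=\sum_y\big|G^{\otimes t}(y)-y_t\pi(y)\big|.
\]

Call $y\in\{x_1,\dots,x_K\}^t$ a \emph{record} if $y_t$ is strictly larger than all earlier coordinates. The records have total $G^{\otimes t}$-mass $p_t$. Each $Y_i$ gives every point at least half of its $F$-mass, and $t\le4$. So a record with $y_t=x_l$ satisfies
\[
y_t\pi(y)\ge\frac{x_l\delta_l\delta_{l-1}^3}{16}=\frac1{16\,\delta_{l-1}}\ge1\ge G^{\otimes t}(y).
\]
Its term in $e_t$ thus equals $y_t\pi(y)-G^{\otimes t}(y)$. Every other term is at most $y_t\pi(y)+G^{\otimes t}(y)$. It follows that $e_t\le\E(Q_1)+1-2p_t$. With \eqref{eq:records} and \eqref{eq:DY}, this gives
\[
\sum_{t=1}^{n-1}e_t\le(n-1)\E(Q_1)-\frac1{10}\le(n-1)\frac{D_Y}2+\frac4{50}-\frac1{10}<(n-1)\frac{D_Y}2.
\]

\paragraph{Three prices.} Take $(Y_1,Y_2,Y_3)=(-1,0,1)$ and $(\mu_1,\mu_2,\mu_3)=(1,0,-1)$. Averaging over the six orders gives $e_1=\frac13$, $e_2=\frac23$ and $D_Y=\frac43$. Also $a=\frac43$. Lemma~\ref{lem:outlier} yields $\rho_3\le\frac{11}{24}$.

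\paragraph{Four prices.} Let $Y_1,Y_2$ be uniform on $\{-1,0\}$ with $\mu_1=\mu_2=1$. Let $Y_3,Y_4$ be uniform on $\{0,1\}$ with $\mu_3=\mu_4=-1$. Then $D_Y=\frac56$ and $a=\frac32$. Put $M_t=\E(\mu_{\sigma(4)}\mid Q_1,\dots,Q_t)\in[-1,1]$. Since $\E(Q_tM_t)=\E(Q_t\mu_{\sigma(4)})=\frac16$, we have
\[
e_t=\PP(Q_t\ne0)-\E(Q_tM_t)+\E(|M_t|\one_{Q_t=0})=\frac13+\E(|M_t|\one_{Q_t=0}).
\]
A zero carries no information about $\sigma$. So $|M_t|$ is $0$ after no nonzero value, $\frac13$ after one, $1$ after two of equal sign, and $0$ after two of opposite sign. Two nonzero values have equal sign with probability $\frac13$. The last term is therefore $0$, $\frac1{12}$ and $\frac18$ for $t=1,2,3$. Thus $\sum_te_t=\frac{29}{24}$, and Lemma~\ref{lem:outlier} yields $\rho_4\le\frac{137}{276}$. \qed

\end{document}
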